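# Green's functions of periodic elliptic operators: all gap energies in the plane, and band edges without symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kha, Kuchment and Raich found the leading term at infinity of the Green's function of a real periodic elliptic operator, at energies close to a simple nondegenerate band edge located at a symmetry point of the Brillouin zone. In dimension two we remove all of these hypotheses. For every energy outside the spectrum and every direction we obtain a complete expansion and the exact exponential decay rate. In every dimension we remove the symmetry hypothesis and obtain a complete expansion that is uniform in the complex energy up to the edge.

## 1. Setting and known results

Let $d\ge2$, $D=-i\nabla$, and
$$L=(D+\mathbf a(x))\cdot A(x)(D+\mathbf a(x))+V(x)\quad\text{on }\mathbb R^d .$$
The functions $A,\mathbf a,V$ are real and $\mathbb Z^d$-periodic. The matrix $A$ is smooth, symmetric and positive definite, $\mathbf a$ is smooth, and $V\in L^\infty$.

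Put $\mathbb T=\mathbb R^d/\mathbb Z^d$ and $\mathbb T^*=\mathbb R^d/2\pi\mathbb Z^d$. For $k\in\mathbb C^d$ let $L(k)=e^{-ik\cdot x}Le^{ik\cdot x}:H^2(\mathbb T)\to L^2(\mathbb T)$. The dot product is bilinear. Let $G_\lambda(x,y)$ be the kernel of $(L-\lambda)^{-1}$. Unless stated otherwise, $x-y=rs$ with $r\geq1$ and $|s|=1$.

The best previous results that I know are the following.

* Babillot [Ba] and Murata–Tsuchida [MT1] treat energies below and at the bottom of the spectrum. The paper [MT2] treats $\lambda\pm i0$ slightly above the bottom.
* Kuchment–Raich [KR] treat $\lambda$ equal to a simple nondegenerate internal edge, for $d\ge3$.
* Kha–Kuchment–Raich [KKR, Theorem 2.11] treat the interior of a gap. They assume that $\mathbf a=0$, that $V$ is smooth, and that the edge is simple, nondegenerate and attained at $k_0\in\{0,\pi\}^d$. For fixed real $\lambda$ sufficiently close to the edge they obtain the leading term, with relative error $O(r^{-1/2+\varepsilon})$. Their Section 10 leaves the removal of the symmetry open.
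* Kha [Kh] extends the last two results to abelian coverings, under the same spectral hypotheses.

## 2. New results

### 2.1. The plane: every energy outside the spectrum

Let $d=2$ and $\lambda\in\mathbb C\setminus\sigma(L)$. The Fermi curve is
$$\mathcal F=\{k\in\mathbb C^2/2\pi\mathbb Z^2:\ L(k)-\lambda\text{ is not invertible}\}.$$
Let $X$ be its normalization, a possibly disconnected Riemann surface. The map $\beta=\operatorname{Im}k:X\to\mathbb R^2$ is proper and omits $0$.

A *saddle for $s$* is a smooth point of $\mathcal F$ that is critical for $s\cdot k|_{\mathcal F}$. A path $\alpha$ in $X$ is *$s$-admissible* if both endpoints lie in $\{s\cdot\beta\le0\}$ and $\beta\circ\alpha$ has nonzero algebraic intersection number with the ray $\mathbb R_+s$. Define the mountain-pass value
$$M(s)=\inf_{\alpha\ s\text{-admissible}}\ \max_\alpha\ s\cdot\beta .$$

**Theorem 1.** *Let $d=2$, $\lambda\notin\sigma(L)$ and $s\in S^1$. There are a number $\gamma(s)\in(0,\infty)$ and finitely many points $p_1,\dots,p_J\in\mathcal F$, $J\geq 1$, with $s\cdot\operatorname{Im}p_j=\gamma(s)$, such that the following hold. Each $p_j$ is a saddle for $s$ or a singular point of $\mathcal F$. (We fix lifts of the $p_j$ to $\mathbb C^2$.)*

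**(a) Complete expansion.** *There are integers $m_j\ge1$ and $n_0$, and continuous periodic functions $a_{j,n}$, such that for $x-y=rs$,*
$$G_\lambda(x,y)\sim\sum_{j=1}^J e^{ip_j\cdot(x-y)}\sum_{n\ge n_0}a_{j,n}(x,y)\,r^{-n/m_j}.\tag{1}$$
*This means that keeping the terms with $n/m_j<N$ leaves an error $O(r^{-N}\sum_j|e^{ip_j\cdot(x-y)}|)$.*

**(b) Exact rate.** *There are $R$ and $C$ such that for all large $r$,*
$$r^{-C}e^{-\gamma(s)r}\le\max_{|x-rs|\le R,\ |y|\le R}|G_\lambda(x,y)|\le r^{C}e^{-\gamma(s)r}.$$

**(c) Formula for the rate.** *We have $\gamma(s)\le M(s)$ and $\sup_sM(s)<\infty$. If some $p_j$ is a smooth point, in particular if $\mathcal F$ is smooth, then $\gamma(s)=M(s)$.*

**(d) Uniformity and leading term.** *There is a finite set $\mathcal E\subset S^1$ such that for $s_0\notin\mathcal E$ all saddles among the $p_j$ are nondegenerate. Continue them analytically in $s$ and keep the singular $p_j$ fixed. Then (1) holds uniformly for $s$ near $s_0$, with coefficients continuous in $s$. The series of a saddle $p_j$ is*
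$$\frac{n_j\,e^{ip_j\cdot(x-y)}}{\sqrt{2\pi i\,t''\,r}}\left(\frac{\phi(x)\overline{\phi^*(y)}}{\big((s\cdot\nabla_kL)(p_j)\phi,\phi^*\big)}+\sum_{n\ge1}b_{j,n}(x,y)r^{-n}\right),\qquad n_j\in\mathbb Z\setminus\{0\}.\tag{2}$$
*Here $\phi$ and $\phi^*$ span the kernels of $L(p_j)-\lambda$ and of its adjoint. Near $p_j$ the curve is written as $k=t(\eta)s+\eta s^\perp$, and $t''$ is evaluated at $p_j$.*

No hypothesis is made on the band edges or on the distance from $\lambda$ to them. The maximum in (b) is taken because the leading term can vanish at individual points.

### 2.2. Every dimension: edges without symmetry

Shift the edge to $0$ and assume the following.

**(E)** There are only finitely many points $k_1,\dots,k_J\in\mathbb T^*$ with $0\in\sigma(L(k_j))$. At each of them $0$ is a simple eigenvalue, and its analytic branch $E_j(k)$ has a minimum with positive definite Hessian $H_j$.

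Upper edges are handled by replacing $L$ with $-L$, since the proof does not use the sign of $A$.

Let $\Pi_j(k;x,y)$ be the kernel of the Riesz projection of $L(k)$ for $E_j(k)$. Let $E''_{j,\perp}$ be the Hessian of $E_j$ restricted to $s^\perp$. Write $\lambda=-\kappa^2$. As shown in §6, the equations
$$E_j(k)=\lambda,\qquad \nabla E_j(k)\in\mathbb Cs$$
have the solutions $p_j(s,\pm\kappa)$ near $k_j$, where $p_j$ is holomorphic in $\kappa$ and
$$p_j=p_j(s,\kappa)=k_j+i\kappa\sqrt2\,(s\cdot H_j^{-1}s)^{-1/2}H_j^{-1}s+O(\kappa^2).$$
Define $\theta_j$ and $\mu_j$ by $s\cdot p_j(s,\pm\kappa)=\theta_j\pm i\mu_j$. Put $\nu=(d-3)/2$, and let
$$g_n(\mu,r)=(2\pi)^{-n/2}(\mu/r)^{n/2-1}K_{n/2-1}(\mu r)$$
be the Green's function of $-\Delta+\mu^2$ in $\mathbb R^n$.

**Theorem 2.** *Assume (E). There are $\kappa_0>0$ and bounded functions $a_{j,n},b_{j,n}$ of $(s,\lambda,x,y)$, holomorphic in $|\lambda|<\kappa_0^2$ and periodic in $x$ and $y$, such that for every $N\ge1$,*
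$$\begin{aligned}G_\lambda(x,y)={}&\sum_j e^{ir\theta_j}\sum_{n<N}\big(a_{j,n}\,g_{d+2n}(\mu_j,r)+b_{j,n}\,\partial_rg_{d+2n}(\mu_j,r)\big)\\&+O\Big(\frac1r\Big(\frac{|\kappa|}r+\frac1{r^2}\Big)^{\nu+N}\sum_j|e^{ip_j\cdot(x-y)}|\Big).\end{aligned}\tag{3}$$
*The estimate is uniform in $r\ge1$, in $s$, and in $|\kappa|<\kappa_0$ with $\operatorname{Re}\kappa>0$. The leading coefficients are given by*
$$a_{j,0}\mp\mu_jb_{j,0}=\Big(\frac{s\cdot\nabla E_j(k)}{\pm2i\mu_j}\Big)^{\nu}\frac{\Pi_j(k;x,y)}{\det(\frac12E''_{j,\perp}(k))^{1/2}}\quad\text{at }k=p_j(s,\pm\kappa).\tag{4}$$
*The function $G_\lambda$ and formula (3) extend continuously to $\operatorname{Re}\kappa=0$, with $\kappa=0$ excluded if $d=2$. In particular, uniformly for $|\kappa|r\ge1$,*
$$G_\lambda(x,y)=\sum_j\frac{e^{ip_j\cdot(x-y)}}{(2\pi r)^{(d-1)/2}}\,\frac{(-is\cdot\nabla E_j(p_j))^{\nu}}{\det(E''_{j,\perp}(p_j))^{1/2}}\Big(\Pi_j(p_j;x,y)+O\Big(\frac1{|\kappa|r}\Big)\Big).\tag{5}$$

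Under the hypotheses of [KKR], $p_1$ is their point $k_0+i\beta_s$, and (5) is their formula with relative error $O(r^{-1})$. Without symmetry, $\operatorname{Re}p_j$ in general moves with $\lambda$ and $s$. Formula (3) also covers the edge itself, the boundary values $\lambda\pm i0$ inside the band, and the transitions between these regimes.

Tao and Yang [TY, Theorem 1.1] proved that, for $V$ in a residual subset of $L^\infty(\mathbb T;\mathbb R)$, both ends of every finite gap of $-\Delta+V$ are simple, nondegenerate and attained at finitely many quasimomenta. Their theorem does not locate these quasimomenta, and Theorem 2 does not need their location. This gives:

**Corollary.** *For generic bounded periodic $V$ and every $d\ge2$, expansion (3) holds for $-\Delta+V$ near both ends of every finite gap.*

For $d\ge3$ I do not treat degenerate edges or energies far from an edge.

**Sources of the methods.** Taking a residue and deforming the resulting cycle on the polar curve is the method used for rational generating functions in [DHP]; see [BMP] for the obstructions at infinity. Here the curve is transcendental and may have infinite genus and singular points. Lemma 3 is a soft form of the known asymptotics of Fermi curves [Kr, FKT]. Its proof uses a factorization and isothermal coordinates, ideas taken from work on absolute continuity [BS, SS]. The uniform expansion in §6 follows an idea of [CFU].

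## 3. A pointwise Floquet formula

Put $P=L-\lambda$. Take a pseudodifferential parametrix on $\mathbb T$ of the smooth operator $L-V$, with kernel supported very close to the diagonal. Let $Q$ be its periodic lift to $\mathbb R^d$, and put $B_1=I-PQ$ and $B_2=I-QP$. Then
$$P^{-1}=Q+P^{-1}B_1=Q+B_2P^{-1}.$$
Iterating gives $P^{-1}=Q'+B_2^dP^{-1}B_1^d$. Here $Q'$ is a finite sum of products of $Q,B_1,B_2$, so its kernel is supported in $|x-y|<1$. The Floquet fibres of these finite-range operators are entire in $(k,\lambda)$.

The operators $B_2(k)$ and $B_1(k)^*$ map $L^p(\mathbb T)$ to $W^{2,p}(\mathbb T)$ for $1<p<\infty$. By Sobolev embedding, their $d$-th powers map $L^2$ to $C^{1/2}$. Hence
$$K(k)=B_2(k)^dP(k)^{-1}B_1(k)^d$$
has a continuous kernel $K(k;x,y)$ with the following properties.

* It is meromorphic with values in $C(\mathbb T\times\mathbb T)$.
* $\sup|K(k;x,y)|\le C\|P(k)^{-1}\|$, locally uniformly in $(k,\lambda)$.
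* $P(k)^{-1}-K(k)=Q'(k)$ is entire, so $K$ and $P(k)^{-1}$ have the same residues.

Floquet inversion gives, for $|x-y|\ge1$,
$$G_\lambda(x,y)=(2\pi)^{-d}\int_{\mathbb T^*}F(k)\,dk,\qquad F(k)=e^{ik\cdot(x-y)}K(k;x,y).\tag{6}$$
The function $F$ is $2\pi\mathbb Z^d$-periodic.

## 4. The Fermi curve at infinity

In §§4–5 we take $d=2$ and fix $\lambda\notin\sigma(L)$.

We use the standard local reduction of a holomorphic Fredholm family of index zero. Near a point $p$, the family $P(k)$ is holomorphically equivalent to $I\oplus\mathcal M(k)$, where $\mathcal M$ is a square matrix of size $\dim\ker P(p)$ and $\mathcal M(p)=0$. The function $\Delta=\det\mathcal M$ is unique up to a nonvanishing factor. It defines $\mathcal F$ locally, and $\Delta(k)P(k)^{-1}$ is holomorphic. If $d\Delta(p)\ne0$ at $p\in\mathcal F$, then $\mathcal M$ is scalar and $\Delta P^{-1}$ has rank one at $p$.

**Lemma 3.**

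1. *There is a closed loop in $X$ whose image under $\beta$ winds once around $0$.*
2. *There is $C$, independent of $s\in S^1$, such that along every piecewise smooth path $\alpha$ in $X$,*
$$\max_\alpha|\beta|\le|\beta(\alpha(0))|+C\Big(1+\int_\alpha|s\cdot dk|\Big).$$
3. *The form $s\cdot dk$ does not vanish identically on any component of $X$. Moreover, $d\Delta\neq0$ at every smooth point of $\mathcal F$.*

*Proof.* **Normal form.** Every conformal structure on a two-torus is flat. So there is a diffeomorphism of $\mathbb R^2$, commuting with integer translations, after which the principal symbol of $P$ is $c(x)|\zeta\cdot\xi|^2$. Here $c>0$, and $\zeta\in\mathbb C^2$ has $\mathbb R$-independent components. This change of variables replaces $P(k)$ by an equivalent family.

With $\mathsf D=\zeta\cdot D$ and $\bar{\mathsf D}=\bar\zeta\cdot D$ we have
$$P=c\,[(\mathsf D+q_1)(\bar{\mathsf D}+q_2)+W_1],$$
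where $q_1,q_2$ are smooth and $W_1$ is bounded. By Fourier series, $q_1=z_0+\mathsf D\varphi_1$ and $q_2=w_0+\bar{\mathsf D}\varphi_2$, with constants $z_0,w_0$ and smooth periodic $\varphi_1,\varphi_2$. Thus $P(k)$ is equivalent to
$$\mathsf P_0+W,\qquad \mathsf P_0=(\mathsf D+z)\,g\,(\bar{\mathsf D}+w),\qquad z=\zeta\cdot k+z_0,\quad w=\bar\zeta\cdot k+w_0,$$
where $g=e^{\varphi_1-\varphi_2}$ and $W\in L^\infty$.

The eigenvalues of $\mathsf D$ are simple and form the lattice $\Lambda=2\pi\zeta\cdot\mathbb Z^2$. Also $z-\bar w=2i\zeta\cdot\beta+\text{const}$, so $|z-\bar w|\to\infty$ exactly when $|\beta|\to\infty$. Fix $\varepsilon>0$ smaller than one tenth of both heights of a period cell of $\Lambda$.

**Location of the curve.** Suppose $\operatorname{dist}(z,\Lambda)\ge\varepsilon$ and $\operatorname{dist}(w,\bar\Lambda)\ge\varepsilon$. We claim that
$$\|\mathsf P_0^{-1}\|=\|(\bar{\mathsf D}+w)^{-1}g^{-1}(\mathsf D+z)^{-1}\|\to0\quad\text{as }|\beta|\to\infty.\tag{7}$$
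Replace $g^{-1}$ by a single exponential, with $\mathsf D$-eigenvalue $l'$. The norm becomes
$$\sup_{l\in\Lambda}|l+z|^{-1}|l+l'+\bar w|^{-1}\le 2\varepsilon^{-1}(|z-\bar w|-|l'|)^{-1},$$
which tends to $0$. Both resolvents have norm at most $1/\varepsilon$. So (7) follows by approximating $g^{-1}$ uniformly by trigonometric polynomials. Hence there is $R_0$ such that
$$k\in\mathcal F,\ |\beta|\ge R_0\ \Longrightarrow\ \operatorname{dist}(z,\Lambda)<\varepsilon\ \text{ or }\ \operatorname{dist}(w,\bar\Lambda)<\varepsilon.\tag{8}$$

**Simple sheets.** Let $|w|$ be large and $\operatorname{dist}(w,\bar\Lambda)>\varepsilon$. For $0\le\tau\le1$,
$$\mathsf P_0+\tau W=(z+T_\tau)\,g(\bar{\mathsf D}+w),\qquad T_\tau=\mathsf D+\tau W(\bar{\mathsf D}+w)^{-1}g^{-1}.$$
By (7), $z+T_\tau$ is invertible on the circle $|z|=\varepsilon$ for all $\tau$. The corresponding Riesz projection has rank one at $\tau=0$, hence also at $\tau=1$.

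Therefore, in $|z|<\varepsilon$, the curve is a holomorphic graph $z=Z(w)$, and we may take $\Delta=z-Z(w)$. The same holds after lattice translations. It also holds with $z$ and $w$ interchanged, by factoring $P$ in the opposite order.

**Proof of 1.** Let $w$ run around a large parallelogram centred at $0$ that stays more than $\varepsilon$ away from $\bar\Lambda$. Put $z=Z(w)$. Then $z-\bar w$ winds once around $0$, and so does $\beta$.

**Proof of 2.** Lift the path to $\mathbb C^2$. Write $s=a\zeta+\bar a\bar\zeta$, where $|a|$ is bounded below uniformly in $s$. Then $t=s\cdot k=az+\bar aw+\text{const}$.

Consider a subpath in $\{|\beta|\ge R_0\}$ with $\int|dt|\le|a|\varepsilon$. By (8), $z$ stays within $2\varepsilon$ of $\Lambda\cup\Lambda'$, where $\Lambda'$ is a fixed translate of $(\bar a/a)\bar\Lambda$. Both $\Lambda$ and $\Lambda'$ are $10\varepsilon$-separated. So a connected union of discs of radius $2\varepsilon$ centred in $\Lambda\cup\Lambda'$ contains at most two discs.

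On the subpath, $z$ therefore varies by at most $8\varepsilon$ and $w$ by at most $10\varepsilon$, so $\beta$ varies by a bounded amount. Dividing each excursion of $\alpha$ into $\{|\beta|\ge R_0\}$ into such subpaths proves 2.

**Proof of 3.** The map $\beta$ is unbounded on each component of $X$. Otherwise the component would be compact, the harmonic map $\beta$ would be constant, and so would $k$. By part 2, $s\cdot dk\not\equiv0$ on the component.

The set where both distances in (8) are at most $\varepsilon$ is a disjoint union of bidiscs of fixed size. A path in the component along which $|\beta|$ goes from $R$ to $2R$, staying above $R$, must leave this set when $R$ is large. By (8) it then meets one of the simple sheets. The order of vanishing of $\Delta$ is constant along the smooth part of an irreducible component, so it equals one. ∎

## 5. Proof of Theorem 1

The loop of Lemma 3(1), with a suitable base point, is $s$-admissible for every $s$. So we can fix $H>0$, independent of $s$, with $\sup_sM(s)<H$.

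Now fix $s$, and put $t=s\cdot k$ and $h=\operatorname{Im}t=s\cdot\beta$. Both $dt$ and $h$ are single-valued on $X$. Let $\Sigma\subset X$ be the preimage of the singular points of $\mathcal F$, and let $S=\Sigma\cup\{dt=0\}$. By Lemma 3(3), $S$ is closed and discrete.

### Step 1. Reduction to an integral on the curve

By Lemma 3(3), $F$ has a simple pole along the smooth part of $\mathcal F$. Its Poincaré residue
$$\omega_{x,y}=(\Delta F)\,\frac{dk_2}{\partial_1\Delta}=-(\Delta F)\,\frac{dk_1}{\partial_2\Delta}$$
is a meromorphic form on $X$. Its poles lie in $\Sigma$, with orders bounded independently of $x,y$. At each point of $X\setminus\Sigma$ it is nonzero for some $x,y$. Moreover,
$$\omega_{x+n,y}=e^{ik\cdot n}\omega_{x,y},\qquad n\in\mathbb Z^2.\tag{9}$$

By Sard's theorem we can choose $b\in\mathbb R^2$ with $|b-(H+1)s|<1$ such that:

* $b$ is a regular value of $\beta$;
* $b/|b|$ is a regular value of $\beta/|\beta|$;
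* the segment $[0,b]$ misses the countable set $\beta(S)$.

Then the compact 3-manifold $Y=\mathbb T^*+i[0,b]$ and its boundary are transverse to $\mathcal F$. The intersection $\Gamma=Y\cap\mathcal F=\beta^{-1}([0,b])$ is a compact oriented curve in $\{h>0\}\setminus S$. Its boundary lies in $\{h>H\}$.

Apply Stokes' theorem to $F\,dk_1\wedge dk_2$ on $Y$ minus a thin tube around $\Gamma$, and shrink the tube. The tube contributes $\pm2\pi i\int_\Gamma\omega_{x,y}$. On $\mathbb T^*+ib$ the function $F$ has finitely many singularities of type $1/\text{distance}$, which are integrable. With a suitable overall orientation of $\Gamma$, formula (6) becomes
$$G_\lambda(x,y)=\frac i{2\pi}\int_\Gamma\omega_{x,y}+O(e^{-b\cdot(x-y)}).\tag{10}$$

Let $\alpha$ be a path in $\{h<H\}$ with endpoints in $\{h\le0\}$. Up to a fixed sign, the intersection number $\alpha\cdot\Gamma$ equals that of $\beta\circ\alpha$ with $[0,b]$, and hence with $\mathbb R_+b$. This ray can be rotated to $\mathbb R_+s$ without crossing the endpoints. Therefore
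$$\alpha\text{ is $s$-admissible}\iff\alpha\cdot\Gamma\ne0.\tag{11}$$

### Step 2. Pushing the contour upwards

The local coordinate $t$ gives $X\setminus S$ a flat structure. By a small homotopy fixing the endpoints, make $\Gamma$ a finite union of straight segments.

Consider the flow $\dot t=e^{i\vartheta}$ with $\vartheta\in(\pi/6,5\pi/6)$. Along it, $h$ increases at speed greater than $1/2$. Choose $\vartheta$ so that no trajectory joins two points of $S\cup\{\text{vertices of }\Gamma\}$. This excludes only countably many values, because $\int dt$ takes countably many values on paths between such points. By Lemma 3(2) and the properness of $\beta$, a trajectory continues forever, in either direction, unless it runs into $S$.

Near $q\in S$ choose a coordinate $u$ with
$$t-t(q)=e^{i\vartheta}u^m,\qquad m=m_q\ge1.$$
There are $m$ outgoing trajectories, starting along $\arg u=2\pi l/m$. They alternate with $m$ incoming ones. None of them meets $S$ again.

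Fix $T\in[2H,2H+1]$, and let $\rho_{q,l}$ be the $l$-th outgoing trajectory, stopped at time $T$. A *keyhole at $q$* is a path that comes in along $\rho_{q,l}$, turns around $q$ on a small arc of angle $2\pi/m$ in the coordinate $u$, and leaves along $\rho_{q,l+1}$. Indices are taken modulo $m$.

**Lemma 4.** *There is a compact set $X_*\subset X$, independent of $s$, with the following property. For a suitable $T$ there is a finite set $S_0\subset S\cap X_*\cap\{h>0\}$ such that*
$$\Gamma-\sum_{q\in S_0}\ell_q-\Gamma'$$
*bounds a finite 2-chain in $\{h>0\}\setminus S$. Here each $\ell_q$ is an integer combination of keyholes at $q$, and $\Gamma'$ is a finite chain in $\{h>H\}\setminus S$.*

*Proof.* Flow $\Gamma$ for time $T$. By Lemma 3(2), all these trajectories stay in a compact set $X_*$ that depends only on $H$ and $C$.

The set $S\cap X_*$ is finite. Each of its finitely many incoming trajectories meets $\Gamma$ finitely often within time $2H+1$, because it is transverse to the edges of $\Gamma$. So only finitely many points of $\Gamma$ reach $S$ within that time. Choose $T$ different from their arrival times, and cut $\Gamma$ at these points and at its vertices.

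Each remaining open segment sweeps out an immersed parallelogram in $X\setminus S$. If an endpoint of the segment reaches $q\in S$, the corresponding side of the parallelogram runs to $q$ and continues along an adjacent outgoing trajectory. Indent the parallelogram at $q$ by a small half-disc in the coordinate $t$.

Now add the boundaries of all the parallelograms. The bottom sides give $\Gamma$. The top sides, and the sides starting on $\partial\Gamma$, lie in $\{h>H\}$. The other sides cancel in pairs, except after a hit at some $q$, where they leave a keyhole. Extend the two legs of this keyhole to time $T$ from $q$. The added pieces lie in $\{h>H\}$ and are compensated in $\Gamma'$. ∎

From (10) and Lemma 4 we get
$$G_\lambda(x,y)=\frac i{2\pi}\sum_{q\in S_0}\int_{\ell_q}\omega_{x,y}+O(e^{-Hr})\tag{12}$$
whenever $x-y=rs'+O(1)$ with $s'$ close enough to $s$.

### Step 3. The mountain pass

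In $X$ we may shrink the arcs of the keyholes to their centres. Then $\ell_q$ becomes $\sum_lc_{q,l}\rho_{q,l}$, with integers $c_{q,l}$ whose sum is zero. Call $q$ *essential* if some $c_{q,l}\neq0$. This forces $m_q\ge2$.

**Lemma 5.** *Essential points exist, and their least height $h(q)$ equals $M(s)$.*

*Proof.* Let $M'$ be the least height, with $M'=\infty$ if there is no essential point. Put $\Gamma''=\sum c_{q,l}\rho_{q,l}+\Gamma'$. The chain $\Gamma-\Gamma''$ bounds in $\{h>0\}$. So $\alpha\cdot\Gamma=\alpha\cdot\Gamma''$ for every path $\alpha$ as in (11).

If $\max_\alpha h<\min(M',H)$, then $\alpha$ misses $\Gamma''$ and is not admissible. Thus $M(s)\ge\min(M',H)$. Since $M(s)<H$, we get $M'\le M(s)$.

Conversely, let $h(q)=M'$ and $c_{q,l}\ne0$. Follow backwards the two incoming trajectories adjacent to $\rho_{q,l}$ until they reach $\{h\le0\}$. Together they form a path $\alpha$ through $q$ on which $h<M'$ except at $q$. So $\alpha$ meets $\Gamma''$ only at $q$. Pushing it slightly into the sector containing $\rho_{q,l}$ shows that $\alpha\cdot\Gamma''=\pm c_{q,l}\ne0$. Hence $\alpha$ is admissible and $M(s)\le M'$. ∎

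For $p\in\mathcal F$, let $I_p(x,y)$ be the sum of the integrals in (12) over the points $q$ above $p$. If none of these points is essential, each $\ell_q$ is homologous to a multiple of a small circle, and $I_p$ is a linear combination of residues.

Call $p$ *active* if some $q$ above it is essential, or if $I_p\not\equiv0$. Let $\gamma=\gamma(s)$ be the least height of an active point. Let $p_1,\dots,p_J$ be the active points of that height. By Lemma 5, $0<\gamma\le M(s)<H$.

At a smooth point $\omega_{x,y}$ has no pole, so a smooth active point is essential. If some $p_j$ is smooth, Lemma 5 therefore gives $\gamma=M(s)$. This proves **(c)**.

### Step 4. The expansion and the upper bound

Let $q$ lie above $p$, and let $x-y=rs+\xi$ with $\xi$ bounded. Near $q$,
$$\omega_{x,y}=e^{ip\cdot(x-y)}\exp(ire^{i\vartheta}u^m)\,e^{i(k-p)\cdot\xi}\,B(u;x,y)\,du,$$
where $B$ is meromorphic in $u$ with values in $C(\mathbb T\times\mathbb T)$. The parts of $\ell_q$ outside a fixed coordinate disc have height at least $h(q)+\varepsilon'$ for some $\varepsilon'>0$, so they are negligible.

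Insert the Laurent expansion of $e^{i(k-p)\cdot\xi}B$ in $u$. For a term $u^{n-1}du$, extend the legs to infinity in the $u$-plane and rescale. This gives a constant times $r^{-n/m}$. For $n\ge1$ the result is
$$\frac{\Gamma(n/m)}m\,(-ie^{i\vartheta}r)^{-n/m}\,\hat c_q(n),\qquad \hat c_q(n)=\sum_lc_{q,l}e^{2\pi iln/m},\tag{13}$$
where $\Gamma(\cdot)$ is Euler's function. For a holomorphic remainder $O(u^{n-1})du$, shrink the arcs to $q$. The integral along the legs is then $O(r^{-n/m})$.

Inactive points contribute nothing to (12), and active points of height greater than $\gamma$ contribute exponentially smaller terms. Taking $\xi=0$ proves **(a)**, with $m_j$ a common multiple of the $m_q$ above $p_j$. Taking $\xi$ bounded proves the upper bound in **(b)**.

### Step 5. The lower bound

We must rule out cancellation. Let $\tau(k)=\sum_v\tau_ve^{ik\cdot v}$ be a trigonometric polynomial, and fix $x_0,y_0$. For large $r$ choose $n\in\mathbb Z^2$ with $|n-rs|\le1$. By (9) and (12),
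$$\sum_v\tau_vG_\lambda(x_0+n+v,y_0)=\frac i{2\pi}\sum_q\int_{\ell_q}e^{ik\cdot n}\,\tau\,\omega_{x_0,y_0}+O(e^{-Hr}),\tag{14}$$
where $q$ runs over the points above active points.

The jets of $\tau$, of any finite order, can be prescribed at finitely many points of $\mathbb C^2/2\pi\mathbb Z^2$. This is polynomial interpolation in $e^{ik_1},e^{ik_2}$. Put $p=p_1$. We make $\tau$ vanish to high order at all other active points. By Step 4 their contribution is then $O(r^{-N}e^{-\gamma r})$, with $N$ as large as we wish.

*Case 1: some $q$ above $p$ is essential.* Choose $x_0,y_0$ so that $\omega_{x_0,y_0}\not\equiv0$ near $q$. The sequence $\hat c_q$ is periodic and not identically zero, so $\hat c_q(n_1)\ne0$ for arbitrarily large $n_1$.

We use the conductor property of a reduced curve germ: any family of germs on its normalized branches, all vanishing to sufficiently high order, is induced by one holomorphic germ on the ambient space. So for large $n_1$ there is a germ $\tau_0$ at $p$ with $\tau_0\omega_{x_0,y_0}=u^{n_1-1}du$ near $q$ and $\tau_0=0$ on the other branches.

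Let $\tau$ agree with $\tau_0$ to high order at $p$. By (13), the right side of (14) equals $e^{ip\cdot n}r^{-n_1/m}(C_1+o(1))$ with $C_1\neq0$.

*Case 2: no point above $p$ is essential.* Choose $x_0,y_0$ with $I_p(x_0,y_0)\ne0$. Since $I_p$ is a combination of residues, (9) gives $I_p(x_0+n,y_0)=e^{ip\cdot n}\mathcal Q(n)$ for a nonzero polynomial $\mathcal Q$.

Multiplying the form by $e^{i(k-p)\cdot e_l}-1$ replaces $\mathcal Q$ by its finite difference in the $l$-th variable. A suitable product of such factors turns $\mathcal Q$ into a nonzero constant. Let $\tau$ be this product times a trigonometric polynomial that equals $1$ at $p$ and vanishes to high order at the other active points. Then (14) equals $e^{ip\cdot n}(C_1+o(1))$ with $C_1\ne0$.

In both cases $|e^{ip\cdot n}|\asymp e^{-\gamma r}$. The left side of (14) is a fixed linear combination of values of $G_\lambda$ with $|x-rs|\le R$ and $|y|\le R$, for some fixed $R$. This completes the proof of **(b)**.

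### Step 6. Uniformity in the direction

At $q\in\Sigma$, lying above $p$, write $k-p=u^m\mathbf v(u)$ in a local coordinate, with $\mathbf v(0)\ne0$. Let $\mathcal E$ be the set of $s\in S^1$ for which one of the following holds:

* $s\cdot\mathbf v(0)=0$ at some $q\in\Sigma\cap X_*$;
* $s\cdot dk$ has a multiple zero in $X_*\setminus\Sigma$.

The first condition gives finitely many $s$. A multiple zero satisfies $k'\wedge k''=0$, where primes denote derivatives in a local coordinate, and it determines $s$ up to sign. If $k'\wedge k''$ vanishes identically on a component, that component is a straight line, and $s\cdot dk$ has no zeros on it by Lemma 3(3). On the other components $k'\wedge k''$ has finitely many zeros in $X_*$. So $\mathcal E$ is finite.

Let $s_0\notin\mathcal E$, and use (12) with the chains built for $s_0$. For $s$ near $s_0$, everything except the parts of the contours near the $p_j$ contributes $O(e^{-(\gamma(s_0)+\varepsilon')r})$.

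Near each point above $p_j$ there is a coordinate $u_s$, analytic in $s$, with $s\cdot(k-p_j(s))=e^{i\vartheta}u_s^m$. At a saddle this is the Morse lemma, with $m=2$. At a singular point take $u_s=u\,(e^{-i\vartheta}s\cdot\mathbf v(u))^{1/m}$.

Move the local contours to the standard keyholes in the coordinate $u_s$. The connecting pieces stay at height greater than $\gamma(s_0)+\varepsilon'$, after decreasing $\varepsilon'$. Step 4 now applies uniformly in $s$.

At a nondegenerate saddle $p$, the contour is a nonzero integer multiple of the real $u_s$-axis. So only the powers $r^{-1/2-n}$ occur.

To find the leading coefficient, put $\mathcal N=\Delta P^{-1}$. From $P\mathcal N=\mathcal NP=\Delta$ we get $\mathcal N(p)=c\,(\cdot,\phi^*)\phi$. Differentiating $P\mathcal N=\Delta$ in $t$ and pairing with $\phi^*$ gives $\partial_t\Delta=c\,(\partial_tP\,\phi,\phi^*)$. This is nonzero, because $\partial_\eta\Delta=0$ and $d\Delta\neq0$ at $p$. Thus at $p$,
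$$\omega_{x,y}=\pm\, e^{ip\cdot(x-y)}\frac{\phi(x)\overline{\phi^*(y)}}{(\partial_tP\,\phi,\phi^*)}\,d\eta .$$
The Gaussian integral contributes $\pm(2\pi/(-irt''))^{1/2}$. Together with the factor $i/2\pi$ in (12), this gives (2) and proves **(d)**. ∎

## 6. Proof of Theorem 2

By compactness it suffices to let $s$ vary in a small patch of the sphere, on which we fix a smooth orthonormal frame of $s^\perp$. All constants below are uniform on the patch. We drop the index $j$ when working near one $k_j$. Until Step 5 we assume $\operatorname{Re}\kappa>0$, so that $\lambda\notin\sigma(L)$ for small $\kappa$.

### Step 1. Coordinates

Apply the analytic Morse lemma in the variable $\eta\in s^\perp$, with $t$ as a parameter. We obtain a holomorphic chart, real on real points,
$$\Phi(t,w)=k_j+ts+\eta(t,w),\qquad E(\Phi(t,w))=e(t)+w\cdot w,\qquad\Phi(0,0)=k_j.$$
We take its Jacobian $\mathcal J$ positive on real points. Then $\mathcal J(t,0)=\det(\frac12E''_\perp)^{-1/2}$.

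The points where $\nabla E\in\mathbb Cs$ are exactly those with $w=0$, and there $e'(t)=s\cdot\nabla E$. Moreover,
$$\Phi(t,0)=k_j+\frac{tH^{-1}s}{s\cdot H^{-1}s}+O(t^2),\qquad e(t)=\frac{t^2}{2\,s\cdot H^{-1}s}+O(t^3).$$
So $e=f^2$, where $f$ is holomorphic, real on the real axis, and $f'(0)>0$. Put $t^\pm=f^{-1}(\pm i\kappa)$. Then $p(s,\pm\kappa)=\Phi(t^\pm,0)$ are the points described in §2.2.

Choose $\rho_0$, then $\rho$, then $\rho'$ so small that:

* the chart is defined on $|t|\le2\rho$, $|w|\le\rho_0$, and there $P(k)^{-1}-\Pi(k)/(E(k)-\lambda)$ is holomorphic and bounded for small $\lambda$;
* $|f|\le\rho_0/2$ and $|\arg f'|<\pi/8$ on $|t|\le2\rho$;
* $f^{-1}$ maps the closed disc of radius $2\rho'$ into $|t|<\rho/2$.

All difference quotients of $f$ then have argument less than $\pi/8$ in absolute value. In particular $f$ is injective, and $\operatorname{Im}f(t)$ has the sign of $\operatorname{Im}t$. It follows that $\operatorname{Re}\mu=\frac12\operatorname{Im}(t^+-t^-)>0$.

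### Step 2. Localization with an exponentially small error

Let $\mathcal B_j$ be the image under $\Phi$ of the real box $|t|\le\rho$, $|w|\le\rho'$. Choose a smooth $\psi:\mathbb T^*\to[0,1]$ that vanishes near each $k_j$ and equals $1$ outside the interiors of the boxes. Choose a real cutoff $\chi$ that equals $1$ on the boxes and is supported in the real charts $|t|<3\rho/2$, $|w|<\rho_0$. We take these charts disjoint.

For $0\le\tau\le\delta<\rho/2$, deform $\mathbb T^*$ by
$$\Psi_\tau(k)=k+(1-\chi)\,i\tau\psi s+\chi\,[\Phi(t+i\tau\psi,w)-\Phi(t,w)].$$
Then $\operatorname{Im}(s\cdot\Psi_\tau)=\tau\psi$ and $|\Psi_\tau(k)-k|\le C\tau\psi$.

The operator $L(k)$ is invertible on the compact set $\operatorname{supp}\psi$. So for small $\delta$ and $\kappa_0$, the inverse $P(\Psi_\tau(k))^{-1}$ is uniformly bounded for $k\in\operatorname{supp}\psi$ and $|\lambda|\le\kappa_0^2$. The other points do not move. By Stokes' theorem we may therefore integrate over $\Psi_\delta(\mathbb T^*)$ in (6). The part outside the boxes is $O(e^{-\delta r})$.

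In a box, fix $w$. The variable $t$ runs along a graph from $-\rho+i\delta$ to $\rho+i\delta$. Close this graph by three segments through $\rho+i\rho$ and $-\rho+i\rho$. If $\kappa_0\le\rho'$, then on these segments $\operatorname{Im}t\ge\delta$ and $|E-\lambda|\ge2\rho'^2$. So they contribute $O(e^{-\delta r})$.

The poles in $t$ are $f^{-1}(\pm i\sigma)$, where
$$\sigma=(|w|^2+\kappa^2)^{1/2},\qquad\operatorname{Re}\sigma>0.$$
The pole $f^{-1}(-i\sigma)$ lies in the lower half-plane. The pole $t_*=f^{-1}(i\sigma)$ lies in the upper half-plane. It lies above the graph, because the deformation crossed no poles. Hence $G_\lambda=\sum_jI_j+O(e^{-\delta r})$, where
$$I_j=\frac{i}{(2\pi)^{d-1}}\int_{|w|\le\rho'}e^{ir(s\cdot k_j+t_*)}\frac{B(t_*,w)}{e'(t_*)}\,dw,\qquad B=\mathcal J\cdot\Pi(\Phi;x,y).\tag{15}$$

### Step 3. Reduction to one variable

The mean of $B(t,\varrho\,\cdot)$ over the unit sphere $S^{d-2}$ is even and holomorphic in $\varrho$. Write it as $\tilde B(t,\varrho^2)$. For $d=2$ the sphere consists of two points.

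Define $v$ by $s\cdot k_j+t=\theta+iv$, so that $t-t^\pm=i(v\mp\mu)$. Then
$$\lambda-e(t)=(v^2-\mu^2)\,U(v),\qquad U=U_+U_-,\qquad U_\pm=\frac{f(t)-f(t^\pm)}{t-t^\pm}.$$
For small $\kappa_0$, the function $U$ is holomorphic in $|v|\le\rho$ and in $\kappa$. It is even in $\kappa$, and $|\arg U|<\pi/4$.

At $t=t_*$, with $\varrho=|w|$, we have $\varrho^2=\lambda-e(t)$, so $2\varrho\,d\varrho=-ie'(t)\,dv$. We also have $v\mp\mu=(\sigma\mp\kappa)/U_\pm$. Both $\sigma+\kappa$ and $\sigma-\kappa=\varrho^2/(\sigma+\kappa)$ have positive real part when $\varrho>0$. Hence $|\arg(v\mp\mu)|<5\pi/8$, and with principal branches
$$\varrho^{d-3}=(v-\mu)^\nu(v+\mu)^\nu U^\nu .$$

Put $c_n=|S^{n-2}|/(2(2\pi)^{n-1})$. In polar coordinates, (15) becomes
$$I_j=c_d\,e^{ir\theta}\int_\mu^{v_1}e^{-rv}(v-\mu)^\nu(v+\mu)^\nu\,\mathcal A(v)\,dv,\qquad \mathcal A=U^\nu\,\tilde B(t,\lambda-e(t)).\tag{16}$$
The amplitude $\mathcal A$ is bounded, holomorphic in $|v|\le\rho$ and in $\kappa$, and even in $\kappa$.

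As $\kappa\to0$, the endpoint $v_1$ tends to $-if^{-1}(i\rho')$, which has positive real part. So, after decreasing $\kappa_0$, there is $c\in(0,\delta/4)$ with $\operatorname{Re}v_1\ge4c$ and $|\mu|+|\operatorname{Im}\theta|\le c$.

The path in (16) lies in the convex set $\{|v|<\rho,\ \operatorname{Re}(v+\mu)>0\}$ slit along $\mu-[0,\infty)$. Indeed, $\operatorname{Re}(v+\mu)=\operatorname{Im}(t_*-t^-)>0$. This domain is simply connected, and the singularity at $\mu$ is integrable.

We may therefore replace the path by the horizontal segment from $\mu$ to the line $\operatorname{Re}v=\operatorname{Re}v_1$, followed by a vertical segment. The vertical segment contributes $O(e^{-3cr})$ to $I_j$.

### Step 4. The expansion

Write $\mathcal A(v)=\mathcal A_0(v^2)+v\mathcal A_1(v^2)$, and expand both functions at $v^2=\mu^2$:
$$\mathcal A(v)=\sum_{n<N}(v^2-\mu^2)^n(\tilde a_n-\tilde b_nv)+O(|v^2-\mu^2|^N).\tag{17}$$
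The remainder is uniform on the horizontal segment, by Cauchy's estimates. The coefficients are holomorphic and even in $\kappa$, hence holomorphic in $\lambda$.

The classical integral representation of the Bessel function $K_{n/2-1}$ reads
$$g_n(\mu,r)=c_n\int_\mu^{\mu+\infty}e^{-rv}(v-\mu)^{(n-3)/2}(v+\mu)^{(n-3)/2}\,dv.\tag{18}$$
Insert (17) into (16), and extend the integrals of the explicit terms to infinity. This costs $O(e^{-3cr})$. By (18) we obtain the main terms of (3), with
$$(a_n,b_n)=\frac{c_d}{c_{d+2n}}(\tilde a_n,\tilde b_n).$$

Since $\nu+N>0$, the remainder in (17) contributes at most
$$C|e^{ir\theta-r\mu}|\int_0^\infty e^{-r\tau}\big(\tau(\tau+2|\mu|)\big)^{\nu+N}d\tau\le \frac{C'}r\,|e^{ip\cdot(x-y)}|\Big(\frac{|\kappa|}r+\frac1{r^2}\Big)^{\nu+N}.$$
This bound absorbs the errors $O(e^{-3cr})$ and $O(e^{-\delta r})$, because $|e^{ip\cdot(x-y)}|\ge e^{-cr}$. This proves (3).

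Formula (4) follows from the identities
$$a_0\mp\mu b_0=\mathcal A(\pm\mu),\qquad U(\pm\mu)=\frac{e'(t^\pm)}{\pm2i\mu},\qquad \tilde B(t^\pm,0)=B(t^\pm,0).$$

### Step 5. Boundary values and formula (5)

The error terms of Step 2 are integrals over fixed sets on which $P(k)$ is invertible for all $|\lambda|\le\kappa_0^2$. So they are continuous in $\lambda$.

For fixed $x,y$, the integrand of (15) is bounded by $C/|\sigma|\le C\,\big||w|^2-|\kappa|^2\big|^{-1/2}$. This family is uniformly integrable in $w$, provided $\kappa$ stays away from $0$ when $d=2$. Hence $G_\lambda$ extends continuously to $\operatorname{Re}\kappa=0$, and the uniform estimate (3) passes to the limit.

Finally, for $\operatorname{Re}\mu\ge0$ and $|\mu|r$ bounded below, the standard Bessel asymptotics show that both $g_d$ and $-\mu^{-1}\partial_rg_d$ equal
$$\tfrac12(2\pi r)^{-(d-1)/2}\mu^\nu e^{-\mu r}\big(1+O(|\mu r|^{-1})\big).$$
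Since $|\mu|\asymp|\kappa|$, formula (3) with $N=1$ and formula (4) give (5). ∎
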